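\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The Interpolation Spaces Between\\ Hardy-Lorentz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all rearrangement invariant spaces $X$ for which the Hardy space $H_X$ is an interpolation space between $H^{p,q_1}(\R^n)$ and $H^{p,q_2}(\R^n)$, $0<p\le1$, $0<q_1<q_2\le\infty$. The answer is governed by the couple $(\ell^{q_1},\ell^{\max(p,q_2)})$, and for $q_2<p$ it includes spaces that the real method cannot produce. We also show that these couples of Hardy-Lorentz spaces never have the Calder\'on-Mityagin property.
\end{abstract}

Endpoint estimates often come in pairs that share their first index, such as $H^1\to L^1$ and $H^{1,\infty}\to L^{1,\infty}$, and one would like to know everything that such a pair implies. Abu-Shammala and Torchinsky proved that, for $0<p\le 1$,
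\[(H^{p,q_1},H^{p,q_2})_{\eta,q}=H^{p,q},\qquad 1/q=(1-\eta)/q_1+\eta/q_2\,,\]
see \cite[Theorem 2.5]{AT}. Liu, Yang and Yuan extended this identity to anisotropic spaces, see \cite{LYY}. Real interpolation of Hardy-Lorentz spaces has also been carried out with function parameters, see \cite{AC}, and on spaces of homogeneous type, see \cite{Z}. On $\R^n$, the other spaces of the real method are accessible through the work of C. Fefferman, Rivi\`ere and Sagher and general reiteration theorems, see \cite{FRS} and \cite{N}.

These results all give sufficient conditions for a space to be preserved. Necessary and sufficient conditions go back to the theorem of Calder\'on and Mityagin on $(L^1,L^\infty)$, see \cite{C}. They are known for Lorentz spaces with $p>1$ and $q_1,q_2\ge1$, see \cite{Cw}, for analytic Hardy spaces with exponents at least $1$, see \cite{Xu}, for $(H^1,L^\infty)$ on the line, see \cite{Sh}, and for Lebesgue sequence and function spaces with arbitrary exponents, see \cite{ACN} and \cite{CSZ}. We know of no such result for $H^{p,q}$ with $p\le1$.

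Our aim is to replace the theorem of Abu-Shammala and Torchinsky by a necessary and sufficient condition. To a function $F$ we attach the sequence $\mu(F)=\{2^{j/p}F^*(2^j)\}$, and to a rearrangement invariant space $X$ between $L^{p,q_1}$ and $L^{p,q_2}$ the space $H_X$ of distributions whose maximal function is in $X$. We prove that $H_X$ is an interpolation space between $H^{p,q_1}$ and $H^{p,q_2}$ if and only if the quasinorm of $X$ is monotone, up to a constant, with respect to
\[K(t,\mu(F);\ell^{q_1},\ell^{Q})\,,\qquad Q=\max(p,q_2)\,.\]
The spaces $H^{p,q}$ correspond to the condition $\mu(F)\in\ell^q$. Note that the index $Q$ depends on $p$, which is invisible both to the real method and to the couple $(\ell^{q_1},\ell^{q_2})$.

The paper has two sections. Section 1 contains a lemma that distributes one sequence over another, and an estimate in $L^{p,q}$ for the resulting step functions. In Section 2 we turn these step functions into linear operators on Hardy spaces and prove the characterization, Theorem \ref{main}. We then show that the real method misses some of the admissible spaces $H_X$ when $q_2<p$, and that there are always interpolation spaces that are not of the form $H_X$; we do not classify the latter. We close with couples whose first indices differ, and with an application.

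\section{The Lorentz spaces}

Throughout, $0<p\le1$, and the constants $c$ do not depend on the functions, sequences and operators involved, nor on $t$. Let $m(F,\lambda)$ denote the distribution function of a measurable function $F$ on $\R^n$, and $F^*$ its non-increasing rearrangement. With $\mu_j(F)=2^{j/p}F^*(2^j)$, $j\in\Z$, the Lorentz quasinorm satisfies
\[\|F\|_{p,q}\sim\|\mu(F)\|_{\ell^q}\sim\big\|\{2^km(F,2^k)^{1/p}\}\big\|_{\ell^q}\,,\quad 0<q\le\infty\,.\]

By an r.i. space we mean a quasi-Banach space $X$ of measurable functions on $\R^n$ such that $F\in X$ and $G^*\le F^*$ imply $G\in X$ and $\|G\|_X\le\|F\|_X$. By the Aoki-Rolewicz theorem, $\|\sum|F_k|\|_X^\rho\le c\sum\|F_k\|_X^\rho$ for some $\rho>0$. Comparing $G$ with two disjoint copies of $F$, we also find a constant $d_X$ such that $m(G,\cdot)\le2\,m(F,\cdot)$ implies $\|G\|_X\le d_X\|F\|_X$. For $L^{p,q}$ we may take $d_X=2^{1/p}$.

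Fix disjoint sets $\Omega_j$ of measure $2^j$, $j\in\Z$, and for a sequence $x$ put $F_x=\sum_j2^{-j/p}|x_j|\chi_{\Omega_j}$. Since $\sum_{i<j}|\Omega_i|=2^j$,
\begin{equation}\label{Fx}
2^{-1/p}|x_{j+1}|\le\mu_j(F_x)\le\sup_{i\ge j}2^{-(i-j)/p}|x_i|\,,
\end{equation}
and so $\|F_x\|_{p,q}\sim\|x\|_{\ell^q}$. Since $F^*(2^j)>\lambda$ exactly when $2^j<m(F,\lambda)$,
\begin{equation}\label{model}
m(F,\lambda)\le m(F_{\mu(F)},\lambda)\le2\,m(F,\lambda)\,.
\end{equation}
Thus every r.i. space $X$ has the form $L^{p,E}=\{F:\mu(F)\in E\}$, with $E=\{x:F_x\in X\}$.

We use the notation of \cite{BL} for real interpolation. In particular,
\[K(t,f;A_1,A_2)=\inf\{\|f_1\|_{A_1}+t\,\|f_2\|_{A_2}:f=f_1+f_2\}\,.\]
An intermediate space $A$ is an interpolation space if all linear operators of norm at most $1$ on $A_1$ and $A_2$ have norm at most $c$ on $A$. It is $K$-monotone if $f\in A$ and $K(\cdot,g)\le K(\cdot,f)$ imply $g\in A$ and $\|g\|_A\le c\,\|f\|_A$. Every space given by the real method is $K$-monotone. The couple has the Calder\'on-Mityagin property if $K(\cdot,g)\le K(\cdot,f)$ implies that $g=Tf$ for a linear operator $T$ bounded on $A_1$ and $A_2$.

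For $0<a<b\le\infty$ write $K_{a,b}(t,x)=K(t,x;\ell^a,\ell^b)$. Up to a factor $2$, the infimum may be restricted to the splittings $x=x\chi_S+x\chi_{S^c}$, $S\subset\Z$. By Holmstedt's formula, see \cite{H}, if $i\ge1$ is an integer and $t=i^{1/a-1/b}$, then
\begin{equation}\label{holm}
K_{a,b}(t,x)\sim\Big(\sum_{k\le i}(x_k^*)^a\Big)^{1/a}+t\,\Big(\sum_{k\ge i}(x_k^*)^b\Big)^{1/b},
\end{equation}
where the last term is omitted if $b=\infty$. If $|F|\le|F_1|+|F_2|$, then $\mu_{j+1}(F)\le2^{1/p}(\mu_j(F_1)+\mu_j(F_2))$, and consequently
\begin{equation}\label{sub}
K_{a,b}(t,\mu(F))\le c\,\big(\|F_1\|_{p,a}+t\,\|F_2\|_{p,b}\big)\,.
\end{equation}
Also, \eqref{Fx} gives
\begin{equation}\label{KFx}
K_{a,b}(t,\mu(F_x))\sim K_{a,b}(t,x)\,.
\end{equation}

Let $X\subset L^{p,b}$ and $Y$ be r.i. spaces. We call the pair $(X,Y)$ \emph{$(a,b)$-monotone} if, whenever $F\in X$, $G\in L^{p,b}$ and
\[K_{a,b}(t,\mu(G))\le K_{a,b}(t,\mu(F))\,,\quad\text{all }t>0\,,\]
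we have $G\in Y$ and $\|G\|_Y\le c\,\|F\|_X$. We call $X$ $(a,b)$-monotone if $(X,X)$ is. By \eqref{model} and \eqref{KFx}, this means that $X=L^{p,E}$ with $E$ a $K$-monotone space for $(\ell^a,\ell^b)$.

Two lemmas will be needed. The first is related to the description of orbits in $(\ell^a,\ell^b)$ by Astashkin, Cwikel and Nilsson, see \cite{ACN}, and to the partition lemmas of Cadilhac, Sukochev and Zanin, see \cite{CSZ}. The separation into head and tail inequalities is taken from Arazy and Cwikel, see \cite{ArC}. We agree that $\theta^{1/\infty}$ is $1$ if $\theta>0$, and $0$ if $\theta=0$.

\begin{lemma}\label{plan}
Let $0<a<b\le\infty$, and let $x,y\in\ell^b$ be non-negative sequences with $K_{a,b}(t,y)\le K_{a,b}(t,x)$ for all $t>0$. Then there are numbers $\theta_{ij}\ge0$, which vanish unless $y_ix_j>0$, such that
\[\sum_j\theta_{ij}=1\quad\text{if }y_i>0\,,\qquad\sum_i\big(\theta_{ij}^{1/b}y_i\big)^a\le c\,x_j^a\quad\text{for all }j\,.\]
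\end{lemma}

\begin{proof}
There are distinct indices $j_1,j_2,\ldots$ with $x_{j_k}\ge x_k^*/2$. There is also an enumeration $i_1,i_2,\ldots$ of the support of $y$ with $y_{i_k}\le2y_k^*$: list first, in decreasing order, the terms that exceed $2\lim_ky_k^*$. So we may assume that $x$ and $y$ are non-increasing and indexed by the positive integers.

Put $h_x(i)=\sum_{k\le i}x_k^a$ and, if $b<\infty$, $\tau_x(i)=\sum_{k\ge i}x_k^b$, and similarly for $y$. By \eqref{holm} there is $C=C(a,b)$ such that every $i$ satisfies
\[h_y(i)\le C\,h_x(i)\qquad\text{or}\qquad\tau_y(i)\le C\,\tau_x(i)\,,\]
the first alternative always holding if $b=\infty$. We divide the support of $y$ into three classes, and bound the contribution of each to the $j$th column.

The first class consists of those $i$ with $y_i\le x_i$. For these let $\theta_{ii}=1$. The contribution is at most $x_j^a$.

The second class consists of the remaining $i$ with $h_y(i)\le Ch_x(i)$. Let $j=j(i)\le i$ be the least index with $h_y(i)\le2Ch_x(j)$, and put $\theta_{ij}=1$. Then $2Ch_x(j-1)<h_y(i)$, and so
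\[h_y(i)\le Ch_x(j-1)+Ci\,x_j^a\le\tfrac12h_y(i)+Ci\,x_j^a\,.\]
Since $i\,y_i^a\le h_y(i)$, we get $y_i^a\le2Cx_j^a$. Thus the disjoint intervals $(h_y(i-1),h_y(i)]$ with $j(i)=j$ have length at most $2Cx_j^a$, and their right endpoints lie in $(2Ch_x(j-1),2Ch_x(j)]$. Their total length, which is the contribution of this class, is at most $4Cx_j^a$.

For $i$ in the third class we have $b<\infty$, $y_i>x_i$ and $\tau_y(i)\le C\tau_x(i)$. Let
\[\Delta_i=(\tau_y(i+1),\tau_y(i)]\,,\quad\Gamma_j=(C\tau_x(j+1),C\tau_x(j)]\,,\quad\theta_{ij}=|\Delta_i\cap\Gamma_j|/y_i^b\,.\]
The intervals $\Gamma_j$, $j\ge i$, cover $\Delta_i$, and therefore $\sum_j\theta_{ij}=1$. If $\theta_{ij}>0$, then $j\ge i$ and $|\Delta_i|=y_i^b>x_j^b=|\Gamma_j|/C$. For a given $j$ this happens for at most $C+2$ values of $i$, and each of them contributes $|\Delta_i\cap\Gamma_j|^{a/b}\le C^{a/b}x_j^a$.
\end{proof}

The second lemma is where the restriction $b\ge p$ enters.

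\begin{lemma}\label{rows}
Let $p\le b\le\infty$ and $0<q\le b$. Suppose that $\Omega_{ij}$, $i,j\in\Z$, are disjoint sets of measure $2^i\theta_{ij}$, where $\sum_j\theta_{ij}\le1$ for each $i$. If $z_{ij}\ge0$ and $B=\sum_{i,j}2^{-i/p}z_{ij}\chi_{\Omega_{ij}}$, then
\[\|B\|_{p,q}\le c\,\big\|\{\theta_{ij}^{1/b}z_{ij}\}\big\|_{\ell^q(\Z^2)}\,.\]
\end{lemma}

\begin{proof}
Suppose first that $b>p$, and put $\delta=1/p-1/b>0$. Let $e_i$ be the $\ell^b$ quasinorm of $\{\theta_{ij}^{1/b}z_{ij}\}_j$, and let $B_k$ be the part of $B$ with $i\ge k$. Since $B-B_k$ is supported in a set of measure at most $2^k$, Chebychev's inequality gives $B^*(2^{k+1})\le B_k^*(2^k)\le2^{-k/b}\|B_k\|_b$. Hence
\[2^{k/p}B^*(2^{k+1})\le\big\|\{2^{-(i-k)\delta}e_i\}_{i\ge k}\big\|_{\ell^b}\le\big\|\{2^{-(i-k)\delta}e_i\}_{i\ge k}\big\|_{\ell^q}\,.\]
Taking the $\ell^q$ quasinorm in $k$ we get $\|B\|_{p,q}\le c\,\|\{e_i\}\|_{\ell^q}$. This suffices, because $q\le b$.

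If $b=p$, then $q/p\le1$, and
\[\sum_k2^{kq}m(B,2^k)^{q/p}\le\sum_{i,j}|\Omega_{ij}|^{q/p}\sum_{2^k<2^{-i/p}z_{ij}}2^{kq}\le c\sum_{i,j}\big(\theta_{ij}^{1/p}z_{ij}\big)^q.\qedhere\]
\end{proof}

\section{The Hardy spaces $H_X$}

We work with the grand maximal function
\[Mf(x)=\sup\{|(f*\varphi_t)(y)|:|x-y|<t,\ \varphi\in\mathcal F_N\}\,,\]
where $\mathcal F_N$ consists of the Schwartz functions with $|D^\alpha\varphi(x)|\le(1+|x|)^{-N}$ for $|\alpha|\le N$. For an r.i. space $X$, $H_X$ is the space of tempered distributions with $\|f\|_{H_X}=\|Mf\|_X<\infty$. If $N$ is large in terms of $n$ and $p$, then $X=L^{p,q}$ gives the usual space $H^{p,q}$, see \cite{FRS} and \cite{LYY}. We fix any such $N$ which also satisfies $N>n/p$, and $2^{N-1}>d_X^{\,n}$ for the spaces $X$ under discussion.

We will use the atomic decomposition in the following form, see \cite[Theorems 2.1 and 2.3]{AT}. Every $f\in H^{p,q}$ is the sum, in the sense of distributions, of functions $\alpha_{l,k}$, $k\in\Z$, which are bounded by $c\,2^k$, are supported in cubes $I_{l,k}$, and have vanishing moments up to order $[n(1/p-1)]$. For each $k$ the cubes have overlap at most $c$, and $\sum_l|I_{l,k}|\le c\,m(Mf,2^k)$. Conversely, for $0<r\le\infty$, a convergent sum of functions with these size, moment and overlap properties has $H^{p,r}$ quasinorm at most $c\,\|\{2^k(\sum_l|I_{l,k}|)^{1/p}\}\|_{\ell^r}$.

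Our first statement is not new. It is the argument of \cite[Theorem 2.5]{AT}, with the levels indexed by measure instead of height.

\begin{theorem}\label{levels}
Let $f\in H^{p,q}$ and $\mu=\mu(Mf)$. There are distributions $f_S$, $S\subset\Z$, finitely additive in $S$, such that $f_\Z=f$ and
\[\|f_S\|_{H^{p,r}}\le c_r\,\|\mu\chi_S\|_{\ell^r}\,,\quad0<r\le\infty\,.\]
Consequently, for $0<q_1<q_2\le\infty$ and $f\in H^{p,q_2}$,
\begin{equation}\label{K}
K(t,f;H^{p,q_1},H^{p,q_2})\sim K_{q_1,q_2}(t,\mu(Mf))\,.
\end{equation}
\end{theorem}

\begin{proof}
Every subseries of $\sum\alpha_{l,k}$ converges in the sense of distributions. Indeed, $\sum_{k\le0}\sum_l|\alpha_{l,k}|$ is bounded, and the terms with $k>0$ converge unconditionally in $H^{p_0}$ for $p_0$ slightly smaller than $p$.

When $m(Mf,2^k)>0$, define $j(k)$ by $2^{j(k)}<m(Mf,2^k)\le2^{j(k)+1}$, and let $f_S=\sum_{j(k)\in S}\sum_l\alpha_{l,k}$. If $j(k)=j$, then $2^k<(Mf)^*(2^j)$. Summing a geometric series,
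\[\big\|\{2^km(Mf,2^k)^{1/p}\}_{j(k)=j}\big\|_{\ell^r}\le c\,\mu_j\,,\]
and the bound for $f_S$ follows. The splittings $f=f_S+f_{S^c}$ give one inequality in \eqref{K}, and \eqref{sub} gives the other.
\end{proof}

To obtain necessary conditions we must construct operators. Fix a real, smooth function $\psi$ supported in $(-1/2,1/2)^n$, with $\int\psi^2=1$ and vanishing moments of order less than $N$. For a cube $I$ with center $x_I$ and side $\ell_I$ put
\[\psi_I(x)=\psi((x-x_I)/\ell_I)\,,\qquad w_I(x)=(1+|x-x_I|/\ell_I)^{-1}\,.\]
Then
\begin{equation}\label{psi}
|\langle f,\psi_I\rangle|\le c\,|I|\inf_IMf\,,\qquad M\psi_I\le c\,w_I^N\,.
\end{equation}
The first inequality comes from the definition of $M$. For the second, estimate $\psi_I*\varphi_t$ by the decay of $\varphi$ when $t\le\ell_I$, and by Taylor's formula and the moments of $\psi$ when $t>\ell_I$.

We call a family of cubes \emph{separated} if it can be listed as $I_1,I_2,\ldots$ so that the concentric dilates $2^lI_l$ are disjoint. Any countable list of volumes is realized by a separated family.

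\begin{lemma}\label{synth}
Let $\{I_l\}$ be separated, and suppose that $B=\sum|b_l|\chi_{I_l}$ is in $L^{p,\infty}+L^\infty$. Then $h=\sum b_l\psi_{I_l}$ converges in the sense of distributions, $B\le c\,Mh$, and $\|h\|_{H_X}\le c\,\|B\|_X$.
\end{lemma}

\begin{proof}
Pick $\lambda$ with $m(B,\lambda)<\infty$. Tested against a Schwartz function $\phi$, the terms with $|b_l|\le\lambda$ contribute at most $c\lambda\|\phi\|_1$. For the others, $\sum|I_l|<\infty$, $|b_l|\,|I_l|^{1/p}$ is bounded, and $|\langle\psi_{I_l},\phi\rangle|\le c_\phi|I_l|^{1+N/n}$. Since $N>n/p$, the series converges absolutely. As $\langle h,\psi_{I_l}\rangle=b_l|I_l|$, \eqref{psi} gives $B\le c\,Mh$.

Next, $w_{I_l}\le2^{1-l}$ outside $2^lI_l$, so that $\sum_lw_{I_l}\le3$. Therefore, with $B_k=\sup_l|b_l|\chi_{2^kI_l}$,
\[Mh\le c\sum_l|b_l|\,w_{I_l}^N\le c\,\sup_l|b_l|\,w_{I_l}^{N-1}\le c\sum_{k\ge0}2^{-k(N-1)}B_k\,.\]
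Now $m(B_k,\cdot)\le2^{kn}m(B,\cdot)$, whence $\|B_k\|_X\le d_X^{\,kn}\|B\|_X$. By the choice of $N$ the series converges in $X$, with the desired bound.
\end{proof}

Fix a separated family $\{I_j\}_{j\in\Z}$ with $|I_j|=2^j$, and define
\[(Pf)_j=2^{j/p}\,\frac{\langle f,\psi_{I_j}\rangle}{|I_j|}\,,\qquad Wx=\sum_j2^{-j/p}x_j\psi_{I_j}\,.\]
By \eqref{psi}, $|(Pf)_j|\le c\,\mu_{j-1}(Mf)$. Thus $P:H^{p,q}\to\ell^q$ and $W:\ell^q\to H^{p,q}$ are bounded for all $q$, and $PWx=x$. Moreover, by Lemma \ref{synth} and \eqref{model},
\begin{equation}\label{W}
\|Wx\|_{H_X}\sim\|F_x\|_X\,,\qquad\|W\mu(F)\|_{H_X}\sim\|F\|_X\,.
\end{equation}
Applying this to simple functions and to functions in $L^{p,q_1}$, we see that $H_X$ is intermediate between $H^{p,q_1}$ and $H^{p,q_2}$ exactly when $X$ is intermediate between $L^{p,q_1}$ and $L^{p,q_2}$.

\subsection{The interpolation spaces of a Hardy-Lorentz couple}

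We come to the main result. An operator with values in the measurable functions is called sublinear if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(\lambda f)|=|\lambda|\,|Tf|$.

\begin{theorem}\label{main}
Let $0<p\le1$, $0<q_1<q_2\le\infty$, and $Q=\max(p,q_2)$. For r.i. spaces $X\subset L^{p,q_2}$ and $Y$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The pair $(X,Y)$ is $(q_1,Q)$-monotone.
\item Every sublinear operator $T$ of norm at most $1$ from $H^{p,q_\nu}$ to $L^{p,q_\nu}$, $\nu=1,2$, satisfies $\|Tf\|_Y\le c\,\|f\|_{H_X}$.
\item Every linear operator $T$ of norm at most $1$ on $H^{p,q_\nu}$, $\nu=1,2$, satisfies $\|Tf\|_{H_Y}\le c\,\|f\|_{H_X}$.
\end{enumerate}
In particular, an intermediate space $H_X$ is an interpolation space between $H^{p,q_1}$ and $H^{p,q_2}$ if and only if $X=L^{p,E}$, where $E$ is $K$-monotone for $(\ell^{q_1},\ell^{Q})$.
\end{theorem}

\begin{proof}
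Assume (i). Let $T$ be as in (ii), let $f\in H_X$, and let $\mu$ and $f_S$ be as in Theorem \ref{levels}. We claim that
\begin{equation}\label{extra}
\|Tf_S\|_{p,Q}\le c\,\|\mu\chi_S\|_{\ell^Q}\,,\quad S\subset\Z\,.
\end{equation}
This is immediate if $q_2\ge p$. If $q_2<p$ we use a standard extrapolation argument, cf.\ \cite[Section 3]{ACN} for sequence spaces. Let $S_k=S\cap[-k,k]$. Since $p\le1$ and $L^{p,q_2}\hookrightarrow L^p$,
\[\|Tf_S\|_p^p\le\sum_{j\in S_k}\|Tf_{\{j\}}\|_p^p+\|Tf_{S\setminus S_k}\|_p^p\le c\sum_{j\in S_k}\mu_j^p+c\,\|\mu\chi_{S\setminus S_k}\|_{\ell^{q_2}}^p\,.\]
The last term tends to $0$ as $k\to\infty$, and \eqref{extra} follows. Now, by \eqref{sub},
\[K_{q_1,Q}(t,\mu(Tf))\le c\,\big(\|\mu\chi_S\|_{\ell^{q_1}}+t\,\|\mu\chi_{S^c}\|_{\ell^Q}\big)\,.\]
The infimum over $S$ of the right-hand side is at most $c\,K_{q_1,Q}(t,\mu(Mf))$. So (i), applied to $G=Tf$ and $F=c\,Mf$, gives (ii).

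To pass from (ii) to (iii), consider the sublinear operator $f\mapsto M(Tf)$.

Finally, assume (iii). Let $F\in X$ and $G\in L^{p,Q}$, put $x=\mu(F)$ and $y=\mu(G)$, and suppose that $K_{q_1,Q}(t,y)\le K_{q_1,Q}(t,x)$ for all $t$. Take $\theta_{ij}$ from Lemma \ref{plan} with $a=q_1$ and $b=Q$. Choose a separated family of cubes $J_{ij}$ of volume $2^i\theta_{ij}$, one for each pair with $\theta_{ij}>0$, and define the linear operator
\[Uz=\sum_{\theta_{ij}>0}2^{-i/p}\,\frac{y_i}{x_j}\,z_j\,\psi_{J_{ij}}\,.\]
The columns $\{\theta_{ij}^{1/Q}y_i/x_j\}_i$ are uniformly bounded in $\ell^{q_1}$, and hence in $\ell^q$ for $q_1\le q\le Q$. Since $Q\ge p$, Lemmas \ref{rows} and \ref{synth} give, for these $q$,
\[\|Uz\|_{H^{p,q}}\le c\,\big\|\{\theta_{ij}^{1/Q}(y_i/x_j)\,z_j\}\big\|_{\ell^q(\Z^2)}\le c\,\|z\|_{\ell^q}\,.\]
Thus $T=UP$ has norm at most $c$ on $H^{p,q_1}$ and on $H^{p,q_2}$.

Let $f=Wx$. By \eqref{W}, $\|f\|_{H_X}\le c\,\|F\|_X$, and
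\[Tf=Ux=\sum_{\theta_{ij}>0}G^*(2^i)\,\psi_{J_{ij}}\,.\]
Since $\sum_j|J_{ij}|=2^i$ whenever $G^*(2^i)>0$, the function $B=\sum G^*(2^i)\chi_{J_{ij}}$ is equimeasurable with $F_y$. Hence $G^*\le B^*$ by \eqref{model}, and $B\le c\,M(Tf)$ by Lemma \ref{synth}. We conclude that $G\in Y$ and
\[\|G\|_Y\le c\,\|Tf\|_{H_Y}\le c\,\|f\|_{H_X}\le c\,\|F\|_X\,.\qedhere\]
\end{proof}

Write $H^{p,E}$ for $H_X$ when $X=L^{p,E}$. By \eqref{K}, the space $(H^{p,q_1},H^{p,q_2})_{\eta,r}$ is $H^{p,E}$ with $E$ the Lorentz sequence space $\ell^{q,r}$, $1/q=(1-\eta)/q_1+\eta/q_2$. The case $r=q$ is the theorem of Abu-Shammala and Torchinsky. When $q_2\ge p$, Theorem \ref{main} and \eqref{K} show that every interpolation space $H_X$ is $K$-monotone. For $q_2<p$ this fails, and a single example detects the threshold.

\begin{theorem}\label{threshold}
Let $0<q_1<q_2<\infty$, $0<r<q_2$, and $E=\ell^{q_2,r}$. Then $H^{p,E}$ is an interpolation space between $H^{p,q_1}$ and $H^{p,q_2}$ if and only if $q_2<p$. It is never $K$-monotone for this couple, and so it is not given by the real method.
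\end{theorem}

\begin{proof}
Since $\ell^{q_1}\subset E\subset\ell^{q_2}$, the space is intermediate. If $q_2<p$, then $E=(\ell^{q_1},\ell^p)_{\eta,r}$ for a suitable $0<\eta<1$, and Theorem \ref{main} applies.

Next, for $L\ge2$, let $x_k=L^{-1/q_2}$ and $y_k=(k\log L)^{-1/q_2}$ for $1\le k\le L$, the other terms being $0$. Then $\|y\|_{\ell^{q_2}}\le c$, and by H\"older's inequality and \eqref{holm},
\[K_{q_1,q_2}(t,y)\le c\,\min(t,L^{1/q_1-1/q_2})\le c\,K_{q_1,q_2}(t,x)\,.\]
On the other hand, $\|x\|_E\sim1$, while $\|y\|_E\sim(\log L)^{1/r-1/q_2}\to\infty$. By \eqref{Fx}, $\|F_z\|_{L^{p,E}}\sim\|z\|_E$ for every $z$. So the functions $F_x$ and $F_y$ show that $L^{p,E}$ is not $(q_1,q_2)$-monotone, and, when $q_2\ge p$, Theorem \ref{main} shows that $H^{p,E}$ is not an interpolation space. Finally, since $P$ and $W$ are bounded and $PWz=z$, the $K$ functionals of $Wz$ and $z$ are equivalent. Thus $Wx$ and $Wy$ show that $H^{p,E}$ is not $K$-monotone.
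\end{proof}

For the couple $(\ell^{q_1},\ell^{q_2})$ the Calder\'on-Mityagin property holds exactly when $q_2\ge1$, see \cite{ACN}. If $p\le q_2<1$, every operator bounded on $\ell^{q_2}$ is bounded on $\ell^1$. Hence $\ell^{q_2,r}$ is an interpolation space for the sequence couple, although the corresponding Hardy space is not one for the Hardy-Lorentz couple. So the answer cannot be transferred from sequences.

We show next that Theorem \ref{main} does not extend to arbitrary intermediate spaces. This is in contrast with the case $p>1$, $q_1\ge1$, see \cite{Cw}. The space $Z$ below is obtained by the maximal construction of Aronszajn and Gagliardo, see \cite[Section 2.5]{BL}, and the random selection is an instance of Maurey's empirical method.

\begin{theorem}\label{notCM}
Let $0<p\le1$ and $0<q_1<q_2\le\infty$. There is an interpolation space $Z$ between $H^{p,q_1}$ and $H^{p,q_2}$ which is not $K$-monotone and is not of the form $H_X$. The couple does not have the Calder\'on-Mityagin property.
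\end{theorem}

\begin{proof}
Fix $q_1<s<q_2$, $s\ne1$. Let $\mathcal A$ be the set of linear operators of norm at most $1$ from $H^{p,q_\nu}$ to $\ell^{q_\nu}$, $\nu=1,2$. By real interpolation,
\begin{equation}\label{As}
\|Ah\|_{\ell^s}\le c\,\|h\|_{H^{p,s}}\,,\quad A\in\mathcal A\,.
\end{equation}
Let $Z$ consist of those $h$ with finite quasinorm
\[\|h\|_Z=\|h\|_{H^{p,q_2}}+\sup_{A\in\mathcal A}\|Ah\|_{\ell^s}\,.\]
Then $H^{p,s}\subset Z\subset H^{p,q_2}$, $Z$ is complete by Fatou's lemma, and as a set it does not depend on $N$. If $T$ has norm at most $1$ on both endpoints, then $AT\in\mathcal A$ for all $A\in\mathcal A$. Thus $Z$ is an interpolation space.

Let $y_j=j^{-1/s}$ for $j\ge1$, and $y_j=0$ otherwise. Then $g=Wy$ is in $H^{p,q_2}$, but not in $Z$, because $Pg=y\notin\ell^s$. We will construct $f=\sum b_l\psi_{J_l}\in Z$, with $\{J_l\}$ separated and $\sum|b_l|\chi_{J_l}$ equimeasurable with $F_y$. This will finish the proof. Indeed, by Lemma \ref{synth}, $f\in H_X$ implies $g\in H_X$. Also, by \eqref{KFx} and \eqref{K},
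\[K(t,g)\le c\,K_{q_1,q_2}(t,y)\le c\,K_{q_1,q_2}(t,\mu(Mf))\le c\,K(t,f)\,,\]
whereas $g$ cannot be the image of $f$ under an operator bounded on both endpoints.

Cut each $\Omega_j$, $j\ge1$, into $j$ parts of equal measure, and number all these parts $\kappa=1,2,\ldots$ in order of $j$. Let $v_\kappa$ be the measure of the $\kappa$th part, and $\beta_\kappa\le1$ the value of $F_y$ on it. We first choose $\gamma_\kappa\ge1$ so that, for disjoint sets $D_\kappa$,
\begin{equation}\label{raise}
|D_\kappa|\le4v_\kappa\beta_\kappa/\gamma_\kappa\ \text{ for all }\kappa\quad\text{implies}\quad\Big\|\sum\gamma_\kappa\chi_{D_\kappa}\Big\|_{p,s}\le c\,.
\end{equation}
If $p<1$, take $\gamma_\kappa$ so large that $(4v_\kappa\beta_\kappa)^{1/p}\gamma_\kappa^{1-1/p}\le2^{-\kappa}$, and use the Aoki-Rolewicz theorem. If $p=1$ and $s<1$, take $\gamma_\kappa=1$, and note that $\sum v_\kappa\beta_\kappa=\sum y_j<\infty$. If $p=1$ and $s>1$, take $\gamma_\kappa=2^\kappa$. In this case $B=\sum\gamma_\kappa\chi_{D_\kappa}$ satisfies
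\[2^km(B,2^k)\le4\sum_{\kappa>k}2^{k-\kappa}v_\kappa\beta_\kappa\,,\quad\text{and}\quad\sum_\kappa(v_\kappa\beta_\kappa)^s=\sum_jj^{-s}<\infty\,,\]
so that \eqref{raise} follows from Young's inequality.

Next, replace the $\kappa$th part by $L_\kappa$ cubes $J_{\kappa,l}$ of volume $v_\kappa/L_\kappa$, all the cubes together forming a separated family, and put
\[u_\kappa=\beta_\kappa\sum_l\psi_{J_{\kappa,l}}\,,\qquad f=\sum_\kappa u_\kappa\,.\]
Since $\|y\chi_{[j,\infty)}\|_{\ell^{q_2}}\to0$, the series converges in $H^{p,q_2}$ by Lemma \ref{synth}. It remains to choose the $L_\kappa$.

Let $\xi_l$ be independent random variables, equal to $1$ with probability $\beta_\kappa/\gamma_\kappa$ and to $0$ otherwise. Put $u_\kappa'=\gamma_\kappa\sum_l\xi_l\psi_{J_{\kappa,l}}$, and for $A\in\mathcal A$ let
\[\zeta=A(u_\kappa-u'_\kappa)=\sum_l(\beta_\kappa-\gamma_\kappa\xi_l)\,A\psi_{J_{\kappa,l}}\,.\]
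The summands are independent and have mean zero. By Lemma \ref{synth}, $\|\zeta\|_{\ell^{q_1}}\le c\,\gamma_\kappa v_\kappa^{1/p}$, and $\|A\psi_J\|_{\ell^{q_1}}\le c\,|J|^{1/p}$ for every cube $J$. With $r=\max(2,q_1)$, the space $\ell^r$ has type $2$, and therefore
\[\mathbb E\,\|\zeta\|_{\ell^r}^2\le c\,L_\kappa\,\gamma_\kappa^2\,(v_\kappa/L_\kappa)^{2/p}\,.\]
This tends to $0$ as $L_\kappa\to\infty$, uniformly in $A$ and in the position of the cubes. Since $\|\zeta\|_{\ell^s}\le\|\zeta\|_{\ell^{q_1}}^{q_1/s}\|\zeta\|_{\ell^r}^{1-q_1/s}$, we can fix $L_\kappa$, independently of $A$, so that $\|\zeta\|_{\ell^s}\le2^{-\kappa}$ with probability at least $1/2$. By Markov's inequality, the union $D_\kappa$ of the cubes with $\xi_l=1$ has measure at most $4v_\kappa\beta_\kappa/\gamma_\kappa$ with probability at least $3/4$.

Given $A$, choose for each $\kappa$ an outcome with both properties. By \eqref{As}, \eqref{raise} and Lemma \ref{synth},
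\[\Big\|A\sum_{\kappa\le k}u_\kappa\Big\|_{\ell^s}\le c\,\Big\|\sum_{\kappa\le k}u'_\kappa\Big\|_{H^{p,s}}+c\le c\,,\]
uniformly in $k$ and $A$. Fatou's lemma gives $f\in Z$.
\end{proof}

The operators of Theorem \ref{main} can be adapted to couples with different first indices. The next result covers $(H^{p_1},H^{p_2})$ and the corresponding weak spaces. Only the necessity is new, and we leave open the case in which $q_\nu<p_\nu$ for some $\nu$. Here $N$ is chosen with $p=p_1$.

\begin{theorem}
Let $0<p_1<p_2\le1$ and $p_\nu\le q_\nu\le\infty$, $\nu=1,2$. Let $X$ be an r.i. space intermediate between $L^{p_1,q_1}$ and $L^{p_2,q_2}$. Then $H_X$ is an interpolation space between $H^{p_1,q_1}$ and $H^{p_2,q_2}$ if and only if $X$ is $K$-monotone for $(L^{p_1,q_1},L^{p_2,q_2})$.
\end{theorem}

\begin{proof}
For $p_0$ slightly smaller than $p_1$ one has $K(t,f;H^{p_0},L^\infty)\sim K(t,Mf;L^{p_0},L^\infty)$, see \cite{FRS}. Holmstedt's reiteration formula, see \cite{H}, then shows that the $K$ functional of $f$ for the Hardy-Lorentz couple is equivalent to that of $Mf$ for the Lorentz couple. This proves the sufficiency.

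Conversely, let $F\in X$, and let $K(\cdot,G)\le K(\cdot,F)$ for the Lorentz couple. Put $x^\nu_j=2^{j/p_\nu}F^*(2^j)$, $y^\nu_i=2^{i/p_\nu}G^*(2^i)$, and $2\sigma=1/p_1-1/p_2$. By Holmstedt's formula, for $t=2^{2\sigma i}$,
\[K(t,F)\sim\|x^1\chi_{(-\infty,i]}\|_{\ell^{q_1}}+t\,\|x^2\chi_{[i,\infty)}\|_{\ell^{q_2}}\,,\]
and similarly for $G$. So the indices $i$ with $G^*(2^i)>0$ can be divided into two classes, in which, respectively,
\[\|y^1\chi_{(-\infty,i]}\|_{\ell^{q_1}}\le C\,\|x^1\chi_{(-\infty,i]}\|_{\ell^{q_1}}\,,\qquad\|y^2\chi_{[i,\infty)}\|_{\ell^{q_2}}\le C\,\|x^2\chi_{[i,\infty)}\|_{\ell^{q_2}}\,.\]

Consider the first class, and write $x,y,q$ for $x^1,y^1,q_1$. If $q<\infty$, let
\[\Delta_i=\Big(\sum_{k<i}y_k^q,\sum_{k\le i}y_k^q\Big]\,,\qquad\Gamma_j=\Big(C^q\sum_{k<j}x_k^q,\,C^q\sum_{k\le j}x_k^q\Big]\,.\]
The $\Gamma_j$ with $j\le i$ cover $\Delta_i$. Put $\theta_{ij}=|\Delta_i\cap\Gamma_j|/|\Delta_i|$ if $x_j\ge\varepsilon2^{-\sigma|i-j|}y_i$, and $\theta_{ij}=0$ otherwise. For a small fixed $\varepsilon$ the discarded $\Gamma_j$ have total length at most $|\Delta_i|/2$. If $q=\infty$, pick one $j\le i$ with $y_i\le2Cx_j$, and put $\theta_{ij}=1$. In either case $1/2\le\sum_j\theta_{ij}\le1$, and the columns $\{\theta_{ij}^{1/q_1}y^1_i/x^1_j\}_i$ are uniformly bounded in $\ell^{q_1}$. Moreover, when $\theta_{ij}>0$ we have $j\le i$ and
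\[y_i^2/x_j^2=2^{-2\sigma|i-j|}\,y_i^1/x_j^1\le c\,2^{-\sigma|i-j|}\,.\]
For the second class do the same with the order of $\Z$ reversed and the roles of $\nu=1$ and $\nu=2$ exchanged.

Take a separated family with $|J_{ij}|=2^i\theta_{ij}$, and let
\[Th=\sum_{\theta_{ij}>0}\frac{G^*(2^i)}{F^*(2^j)}\,\frac{\langle h,\psi_{I_j}\rangle}{|I_j|}\,\psi_{J_{ij}}\,.\]
We estimate the two classes separately, using Lemma \ref{synth} and the boundedness of $P$. The first class is bounded on $H^{p_1,q_1}$ by Lemma \ref{rows} with $p=p_1$ and $b=q=q_1$. It is bounded on $H^{p_2,q_2}$ by the same lemma with $p=p_2$, $q=q_2$ and $b=\infty$, because of the geometric decay. The second class is symmetric.

Finally, $f=\sum F^*(2^j)\psi_{I_j}$ satisfies $\|f\|_{H_X}\le c\,\|F\|_X$, and $Tf=\sum G^*(2^i)\psi_{J_{ij}}$. For $B=\sum G^*(2^i)\chi_{J_{ij}}$ we have $m(G,\cdot)\le2\,m(B,\cdot)$ by \eqref{model}. Hence $\|G\|_X\le c\,\|Tf\|_{H_X}\le c\,\|F\|_X$.
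\end{proof}

We end with the pair of estimates from which we started. Let $T$ be sublinear and bounded from $H^1$ to $L^1$ and from $H^{1,\infty}$ to $L^{1,\infty}$. Examples include the singular integrals with variable kernels and the Marcinkiewicz integrals discussed at the end of \cite{AT}. By Theorem \ref{main} with $p=q_1=1$ and $q_2=\infty$, $T$ maps $H_X$ into $Y$ provided that, for $F\in X$, the inequalities
\[\sum_{k\le i}\mu(G)^*_k\le\sum_{k\le i}\mu(F)^*_k\,,\quad i=1,2,\ldots,\]
imply $\|G\|_Y\le c\,\|F\|_X$. This holds, for instance, when $X=Y=L^{1,E}$ and $E$ is any Banach Orlicz sequence space. The theorem also shows that no other pair of r.i. spaces $X\subset L^{1,\infty}$ and $Y$ admits a bound that depends only on the two endpoint norms of $T$.

\end{document}
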